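\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title[The multi-frequency lemma without chaining]
{The variable coefficient multi-frequency lemma\\ without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the variable coefficient
multi-frequency lemma of Guo and Zorin-Kranich, at full strength and with an
explicit constant. The known proof rests on a multi-scale entropy argument
going back to Bourgain. We observe that linearizing the variation norm turns
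the key quantity into a single Stieltjes sum. This sum is bounded by
L.~C.~Young's elementary induction, which deletes one term at a time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
We write $\abs{v}$ for the Euclidean norm on $\C^N$ and
$u\cdot v=\sum_\beta u_\beta v_\beta$ for the bilinear dot product.
For a finite sequence $c=(c_t)$ of scalars or vectors and $1\le p<\infty$, let
\[
\norm{c}_{V^p}=\max_{t_0<\dots<t_J}
\Bigl(\sum_{j=1}^J\abs{c_{t_j}-c_{t_{j-1}}}^p\Bigr)^{1/p}.
\]
This is a seminorm, and it is nonincreasing in $p$. Variation is always taken
in the index $t$.

As in \cite{GZK}, let $U=A([-\frac12,\frac12]^n)$, where $A$ is an invertible
linear contraction of $\R^n$. Let $\chi$ be a smooth function with
$\mathbf 1_U\le\chi\le\mathbf 1_{2U}$, and put
\[
\phi(y)=\int_{\R^n}\chi(\xi)e^{2\pi i y\cdot\xi}\,d\xi,\qquad y\in\Z^n.
\]
Frequency supports of functions on $\Z^n$ are understood modulo $\Z^n$.
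Throughout, we fix an integer $N\ge1$ and an exponent $q\in(2,\infty)$, and set
\[
\Lambda=\frac{q\,(1+\log N)}{q-2}>1 .
\]

\begin{theorem}[Guo and Zorin-Kranich {\cite[Theorem 1.1]{GZK}}]\label{thm}
Let $\Xi$ be a set with $N$ elements. Let $g_\beta\colon\Z^n\to\C$,
$\beta\in\Xi$, satisfy
\begin{equation}\label{H1}
\norm[\Big]{\sum_{\beta\in\Xi}\phi(y)g_\beta(x+y)v_\beta}_{\ell^2_y}
\le A_1\abs{U}^{1/2}\abs{v}
\qquad(x\in\Z^n,\ v\in\C^\Xi).
\end{equation}
Let $\mathcal T\subset\R$ be finite, and let $(T_t)_{t\in\mathcal T}$ be
translation invariant bounded linear operators on $\ell^2(\Z^n)$ such that, for
some $C_1<\infty$ and $\eta>0$,
\begin{equation}\label{H2}
\norm[\big]{\norm{T_tf(x)}_{V^r}}_{\ell^2_x}\le C_1(r-2)^{-\eta}\norm{f}_2
\qquad(2<r<3,\ f\in\ell^2(\Z^n)).
\end{equation}
If $f_\beta\in\ell^2(\Z^n)$ and $\operatorname{supp}\widehat{f_\beta}\subset U$
for every $\beta\in\Xi$, then
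\[
\norm[\bigg]{\norm[\Big]{\sum_{\beta\in\Xi}g_\beta(x)\,T_tf_\beta(x)}_{V^q}}_{\ell^2_x}
\le 17\cdot3^{n/2}\,C_1A_1\,\Lambda^{\eta+1}
\Bigl(\sum_{\beta\in\Xi}\norm{f_\beta}_2^2\Bigr)^{1/2}.
\]
\end{theorem}

In \cite{GZK}, an unspecified constant stands in place of $17\cdot 3^{n/2}C_1$.

\subsection{Previous proofs}
Bourgain \cite[\S4]{Bou} proved the original maximal estimate, with bound
$O(\log^2N)$. There the $g_\beta$ are characters with separated frequencies and
the $T_t$ are averaging operators. His proof uses metric entropy. Nazarov,
Oberlin and Thiele \cite[Lemma 3.2]{NOT} adapted the entropy argument to
variation norms. Oberlin \cite[Proposition 9.3]{Obe} gave an abstract version,
Krause \cite{Kra} tracked the constants, and Zorin-Kranich
\cite[Lemma 2.6]{ZK} simplified the construction.

The simplest earlier proof of Theorem~\ref{thm} known to me is that of
\cite{GZK}, together with the proof of \cite[Lemma 2.6]{ZK}, which it quotes.
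It uses the uncertainty principle to reduce the theorem to an inequality for one
sequence $(c_t)$ in $\C^N$, essentially Proposition~\ref{prop} below. That
inequality is then proved by chaining, in four steps.
\begin{enumerate}
\item A double recursion, in scale and in time, builds nested stopping-time
partitions adapted to $(c_t)$.
\item The sequence is expanded in a telescoping series over the scales.
\item Each scale is estimated in two ways in terms of a jump counting function.
\item The resulting entropy integral is split at an optimized threshold.
\end{enumerate}
The recent variable coefficient estimate in \cite[\S4]{FKMS} is also based on an
entropy estimate. Other arguments are available for rational frequencies
\cite{Lac,KMT}, and the application in \cite{GZK} can be obtained without the
multi-frequency lemma \cite{KR}. These arguments use the arithmetic of the
frequencies and do not give Theorem~\ref{thm}.

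\subsection{What is new}
The contribution of this note is a proof of Proposition~\ref{prop} in which the
sequence $(c_t)$ is not decomposed at all. We write the square of the norm to be
estimated exactly as one sum $\sum_tB_t\cdot(c_t-c_{t-1})$. The variation of $B$
is bounded directly from the hypothesis, and the Love--Young inequality finishes
the proof. There are no scales, stopping times, jump counting functions or
entropy integrals, and no appeal to the Rademacher--Menshov inequality. The
logarithm that chaining produces comes here from the pole of $\zeta$ at $1$.
To my knowledge, this route to multi-frequency estimates is new, even for
characters.

The ingredients are classical. Lemma~\ref{young} is the Love--Young inequality,
and its proof by deleting terms is Young's \cite{You}. We include that proof in
full. Dualizing maximal and variational inequalities is an old device, used
already in \cite{Bou}; see \cite{LMWW} for a recent account. The step functions
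that we use for it are the atoms in the $U^p$--$V^{p'}$ duality, see
\cite[\S2]{HHK}. The short reduction in Section~\ref{sec:end} is the one in
\cite{GZK}, with an explicit kernel.

Beyond basic properties of the Fourier transform, the proof uses only the
inequalities of H\"older and Minkowski.

\section{The proof}

\subsection{Deleting one term at a time}

\begin{lemma}[Love--Young]\label{young}
Let $r,s\in[1,\infty)$ and $\sigma=1/r+1/s$. For any vectors
$B_0,\dots,B_M$ and $c_0,\dots,c_M$ in $\C^N$ with $B_0=0$,
\[
\abs[\Big]{\sum_{t=1}^MB_t\cdot(c_t-c_{t-1})}
\le\norm{B}_{V^s}\norm{c}_{V^r}\sum_{m=1}^Mm^{-\sigma}.
\]
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. Let
$\delta_j=(B_j-B_{j-1})\cdot(c_j-c_{j-1})$ for $1\le j\le M$. H\"older's
inequality gives
$\sum_j\abs{\delta_j}^{1/\sigma}\le(\norm{B}_{V^s}\norm{c}_{V^r})^{1/\sigma}$,
so for some $j$,
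\[
\abs{\delta_j}\le M^{-\sigma}\norm{B}_{V^s}\norm{c}_{V^r}.
\]
Delete $B_j$ from the first sequence and $c_{j-1}$ from the second. If $j=1$,
this removes the term $t=1$ from the sum. If $j\ge2$, it replaces the terms
$t=j-1$ and $t=j$ by the single term $B_{j-1}\cdot(c_j-c_{j-2})$. In both cases
the old sum minus the new sum equals $\delta_j$. Deletion keeps $B_0=0$ and does
not increase either variation, so the induction hypothesis completes the proof.
\end{proof}

\subsection{The key inequality}
From now on, $r=2+1/\Lambda$. Note that $2<r<3$.

\begin{proposition}\label{prop}
Let $Y$ be a countable set, and let $G\colon Y\to\C^N$ satisfy
$\norm{G(y)\cdot v}_{\ell^2_y}\le A_0\abs{v}$ for all $v\in\C^N$. Then for all
$c_0,\dots,c_M\in\C^N$,
\[
\norm[\big]{\norm{G(y)\cdot c_t}_{V^q}}_{\ell^2_y}
\le17\,\Lambda A_0\norm{c}_{V^r}.
\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $Y$ is finite. Transposing the
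hypothesis, and testing it on the $N$ coordinate vectors, we get respectively
\begin{equation}\label{G}
\abs[\Big]{\sum_yu(y)G(y)}\le A_0\norm{u}_2\quad(u\in\C^Y),
\qquad\qquad\sum_y\abs{G(y)}^2\le NA_0^2 .
\end{equation}
Write $W(y)=\norm{G(y)\cdot c_t}_{V^q}$ and $q'=q/(q-1)$.

\smallskip\noindent\emph{Linearization.}
Fix $y$, and choose times $t_0<\dots<t_J$ at which the maximum defining $W(y)$
is attained. By the duality of $\ell^q$ and $\ell^{q'}$, there are scalars
$a_1,\dots,a_J$ with
\[
\norm{a}_{q'}=W(y),\qquad
\sum_ja_j\,G(y)\cdot(c_{t_j}-c_{t_{j-1}})=W(y)^2 .
\]
Put $b_t(y)=a_j$ for $t_{j-1}<t\le t_j$, and $b_t(y)=0$ for all other $t$. An
increasing sequence of times enters each block $(t_{j-1},t_j]$ at most once and
leaves it at most once. So the triangle inequality in $\ell^{q'}$ gives
\begin{equation}\label{b}
\norm{b(y)}_{V^2}\le\norm{b(y)}_{V^{q'}}\le2\norm{a}_{q'}=2W(y).
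\end{equation}
Now set $B_t=\sum_yb_t(y)G(y)\in\C^N$. Then $B_0=0$. Telescoping within each
block and summing over $y$, we obtain
\begin{equation}\label{id}
\norm{W}_2^2=\sum_{t=1}^MB_t\cdot(c_t-c_{t-1}).
\end{equation}

\smallskip\noindent\emph{The variation of $B$.}
Applying the first bound in \eqref{G} to each increment of $B$, and then using
\eqref{b}, we get
\[
\norm{B}_{V^2}\le A_0\Bigl(\sum_y\norm{b(y)}_{V^2}^2\Bigr)^{1/2}
\le2A_0\norm{W}_2 .
\]
The triangle inequality, \eqref{b}, Cauchy--Schwarz and the second bound in
\eqref{G} give
\[
\norm{B}_{V^{q'}}\le\sum_y\abs{G(y)}\,\norm{b(y)}_{V^{q'}}
\le2\sqrt N\,A_0\norm{W}_2 .
\]
Let $\theta=1/(1+\log N)$, and define $s$ by
$\frac1s=\frac{1-\theta}2+\frac\theta{q'}=\frac12+\frac1{2\Lambda}$. Since
$N^\theta\le e$, H\"older's inequality, applied to the increments of $B$, yields
\[
\norm{B}_{V^s}\le\norm{B}_{V^2}^{1-\theta}\norm{B}_{V^{q'}}^{\theta}
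\le2\sqrt e\,A_0\norm{W}_2 .
\]

\smallskip\noindent\emph{Conclusion.}
We have $\frac1r\ge\frac12-\frac1{4\Lambda}$. Hence
$\sigma=\frac1r+\frac1s\ge1+\frac1{4\Lambda}$, and
$\sum_{m\ge1}m^{-\sigma}\le1+4\Lambda\le5\Lambda$. Applying Lemma~\ref{young} to
\eqref{id}, we find
\[
\norm{W}_2^2\le10\sqrt e\,\Lambda A_0\norm{W}_2\norm{c}_{V^r}.
\]
This proves the proposition, because $10\sqrt e<17$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:end}
Write $g(x)=(g_\beta(x))_{\beta\in\Xi}$ and
$h_t(x)=(T_tf_\beta(x))_{\beta\in\Xi}$. Each $T_t$ is a Fourier multiplier, so
$\widehat{h_t}$ is supported in $U$.

Let $E$ be the image of $3U$ in $\T^n=\R^n/\Z^n$, and define
$\psi\in\ell^2(\Z^n)$ by $\widehat\psi=\mathbf 1_E/\int\chi$. Since
$\abs{E}\le3^n\abs{U}$ and $\int\chi\ge\abs{U}$, Plancherel's theorem gives
$\norm{\psi}_2^2\le3^n/\abs{U}$. The product $\phi\psi$ lies in $\ell^1(\Z^n)$.
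Since $U-2U=3U$,
\[
\widehat{\phi\psi}(\xi)
=\int_{\R^n}\chi(\omega)\,\widehat\psi(\xi-\omega)\,d\omega=1
\qquad(\xi\in U).
\]
Therefore $h_t(x)=\sum_y\psi(y)\phi(y)h_t(x-y)$. By the triangle inequality and
Cauchy--Schwarz,
\[
\norm{g(x)\cdot h_t(x)}_{V^q}^2
\le\frac{3^n}{\abs U}\sum_y\norm{\phi(y)g(x)\cdot h_t(x-y)}_{V^q}^2 .
\]
Sum over $x$ and substitute $x=z+y$. For each fixed $z$, hypothesis \eqref{H1}
allows us to apply Proposition~\ref{prop} with $G(y)=\phi(y)g(z+y)$,
$A_0=A_1\abs U^{1/2}$ and $c_t=h_t(z)$. This gives
\begin{equation}\label{main}
\sum_x\norm{g(x)\cdot h_t(x)}_{V^q}^2
\le3^n(17\Lambda A_1)^2\sum_z\norm{h_t(z)}_{V^r}^2 .
\end{equation}
Finally, by the triangle inequality in $\ell^{r/2}$, and by \eqref{H2} with
$r-2=1/\Lambda$,
\[
\sum_z\norm{h_t(z)}_{V^r}^2
\le\sum_{\beta\in\Xi}\sum_z\norm{T_tf_\beta(z)}_{V^r}^2
\le C_1^2\Lambda^{2\eta}\sum_{\beta\in\Xi}\norm{f_\beta}_2^2 .
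\]
Insert this into \eqref{main} and take square roots. \qed

\section{Two remarks}

\noindent\textbf{Operators depending on $\beta$.}
Inequality \eqref{main} holds for every finite family
$h_t\in\ell^2(\Z^n;\C^\Xi)$ with frequency support in $U$. So, as in \cite{GZK},
the operators $T_t$ may depend on $\beta$, provided that \eqref{H2} holds
uniformly in $\beta$.

\medskip\noindent\textbf{The logarithm in Proposition~\ref{prop} is sharp.}
Let $G_1,\dots,G_N$ be orthonormal in $\ell^2(Y)$, let $v\in\C^N$, and take
$c_t=(v_1,\dots,v_t,0,\dots,0)$ for $0\le t\le N$. Then
$\norm{c}_{V^r}\le\norm{c}_{V^2}=\abs v$, and the proposition gives
\[
\norm[\Big]{\max_{t\le N}\abs[\Big]{\sum_{\beta\le t}v_\beta G_\beta}}_2
\le\frac{17q}{q-2}\,(1+\log N)\,\abs v .
\]
This is the Rademacher--Menshov inequality, in which the order $\log N$ is
optimal \cite{Men}. Thus, for fixed $q$, the factor $\Lambda$ in the proposition
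has the best possible order in $N$. We make no claim about the optimality of the
exponent $\eta+1$ in Theorem~\ref{thm}.

\end{document}
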